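\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\fB}{\mathfrak B}

\begin{document}

\title{Representation of Sturm--Liouville eigenvalues by Neumann series of Bessel functions and optimal recovery of the potential from finite spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately finitely many eigenvalues define the potential of the equation $-y''+q(x)y=\lambda y$. The eigenvalues of two boundary value problems are represented by one Neumann series of Bessel functions, which for analytic $q$ converges geometrically and uniformly in the index. It follows that, for every set of indices and every noise level, the inverse problem has the same optimal error as a linear problem for Fourier coefficients, up to constant factors. The first $N$ eigenvalues determine an analytic potential with an error exponentially small in $N$. A suitable set of $N$ eigenvalues attains the best exponent possible for any $N$ continuous measurements. Exponential accuracy persists for piecewise analytic potentials with unknown points of discontinuity.
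\end{abstract}

\section{Introduction}

Let $q$ be a real valued function on $(0,1)$. Consider the equation
\begin{equation}\label{SL}
-y''+q(x)y=\lambda y
\end{equation}
with $y(0)=0$ and either $y'(1)=0$ or $y(1)=0$. The two spectra interlace. We merge them into one sequence $\lambda_1<\lambda_2<\dots$, so that odd indices belong to the first problem. By Borg's theorem \cite{Borg} this sequence determines $q$. Any computation, however, starts from finitely many of its terms, known approximately. We ask how much of $q$ such data determine.

The main result is the representation
\begin{equation}\label{main}
\begin{split}
\lambda_n&=\Bigl(\frac{\pi n}2\Bigr)^2+\int_0^1\sigma(x)(1-\cos\pi nx)\,dx\\
&=\Bigl(\frac{\pi n}2\Bigr)^2+b_0-\sum_{k=1}^\infty b_k\cos\frac{\pi(n+k)}2\;j_k\Bigl(\frac{\pi n}2\Bigr),
\end{split}
\end{equation}
in which $\sigma$ inherits the domain of analyticity of $q$ (Theorem \ref{ThSigma}). Here $j_k$ are the spherical Bessel functions and $b_k$ are the Legendre coefficients of $\sigma$. With $q$ in place of $\sigma$, the first line is the formula of first order perturbation theory. It becomes exact for an effective potential of the same class. This reduces the inverse problem with finite data to a linear one, in both directions (Theorem \ref{ThEquiv}).

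We obtain the following answers. The error in $q$ is measured in $L_2$, and $\delta$ is the Euclidean norm of the error in the data.
\begin{enumerate}
\item For analytic potentials and the first $N$ exact eigenvalues, the optimal error lies between $ce^{-CN}$ and $Ce^{-cN}$. With noise $\delta\ge e^{-\gamma N}$ it is $\delta\exp(\kappa\log^2\delta/N)$ up to constant factors, with $\kappa$ between two positive constants. For potentials of class $C^p$ it is of order $N^{-p}+\delta$ (Theorem \ref{ThFirst}).
\item There is a universal set of $N$ indices for which the error is at most $CN^{3/2}(\rho^{-N}+\delta)$ when $q$ is analytic in the Bernstein ellipse with parameter $\rho$. No $N$ continuous measurements of any kind improve the exponent (Theorem \ref{ThBest}).
\item The first $N$ eigenvalues determine a piecewise analytic potential with error $Ce^{-cN}$, although the points of discontinuity are unknown (Theorem \ref{ThLayers}).
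\end{enumerate}
The rates in the first two items are attained by a linear least squares fit of \eqref{main} followed by the classical inversion of two complete spectra.

Neumann series of Bessel functions for the solutions of \eqref{SL} were introduced by Kravchenko, Navarro and Torba \cite{KNT}, who suggested applying them to inverse problems. Such applications followed, see \cite{KT21,K23} and, for recent work of this group, \cite{CKT}. In particular, Kravchenko \cite{K23} fitted a truncated series for the characteristic function to a few eigenvalues and computed the remaining ones with high accuracy. The algorithm below uses his idea of spectrum completion, with the series written for the eigenvalues themselves.

Stability with respect to finite data is an old question, see \cite{Marchenko,Hald,LPR}. Marletta and Weikard \cite{MW} estimated the primitive of the difference of two potentials. Savchuk and Shkalikov \cite{SS10,SS14} proved uniform stability and finite data estimates in the Sobolev scale. In the estimates known to us the error is a power of $N$. The smooth case of Theorem \ref{ThSigma} is close to \cite{SS10}, and the use of a convolution algebra in eigenvalue asymptotics is due to Hryniv and Mykytyuk \cite{HM}. For periodic potentials, analyticity was related to the decay of gaps by Trubowitz \cite{Trub}. The analytic case on an interval is what yields exponential rates here.

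On the linear side, stable recovery of polynomials of degree $m$ from about $m^2$ Fourier coefficients was proved in \cite{HG}. A lower bound of the type in Lemma \ref{LemPoly}(b) was proved in \cite{AHS}, following \cite{CR,PTK}. Recovery of functions with jumps from Fourier data is treated in \cite{Tadmor,Bat}.

Section \ref{SecT} collects the facts on transmutation kernels. Section \ref{SecRep} proves \eqref{main}, and Section \ref{SecRed} reduces the inverse problem to a linear one. That problem is solved in Section \ref{SecLin}, and the optimal errors are deduced in Section \ref{SecOpt}. Section \ref{SecLay} treats discontinuous potentials. Section \ref{SecAlg} gives the reconstruction algorithm.

\section{Transmutations and classes of potentials}\label{SecT}

We write $\|\cdot\|$ for the norm of $L_2(0,1)$ and $\bar q=\int_0^1q\,dx$. Put
\[
a_n(f)=\int_0^1f(x)\cos\pi nx\,dx,\qquad \ell_n(f)=a_0(f)-a_n(f).
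\]
For real $f$ we have $\|f\|^2=a_0^2+2\sum_{n\ge1}a_n^2$. For $S\subset\mathbb N$ let $|z|_S=(\sum_{n\in S}|z_n|^2)^{1/2}$, and write $|z|_N$ when $S=\{1,\dots,N\}$. The sequence $(\ell_n(f))$ is denoted by $\ell f$. By the minimax principle,
\begin{equation}\label{minimax}
|\lambda_n(q)-\lambda_n(\tilde q)|\le\|q-\tilde q\|_\infty,\qquad \lambda_n(0)=(\pi n/2)^2 .
\end{equation}

Let $c(\omega,x)$ and $s(\omega,x)$ solve \eqref{SL} for $\lambda=\omega^2$, with $c=s'=1$ and $c'=s=0$ at $x=0$. By \cite[\S1.2]{Marchenko},
\begin{equation}\label{trans}
\begin{split}
c(\omega,x)&=\cos\omega x+\int_{-x}^xK(x,t)\cos\omega t\,dt,\\
\omega s(\omega,x)&=\sin\omega x+\int_{-x}^xK(x,t)\sin\omega t\,dt,
\end{split}
\end{equation}
where $H(u,v)=K(u+v,u-v)$ satisfies
\begin{equation}\label{Goursat}
H(u,v)=\frac12\int_0^uq(\alpha)\,d\alpha+\int_0^u\!\!\int_0^vq(\alpha+\beta)H(\alpha,\beta)\,d\beta\,d\alpha .
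\end{equation}
In particular $K(x,x)=\frac12\int_0^xq$ and $K(x,-x)=0$. The kernel is bounded in terms of $\|q\|$, and its first derivatives are bounded in terms of $\|q\|_\infty$.

Let $s$ and $\tilde s$ correspond to $q$ and $\tilde q$. Multiplying the two formulas \eqref{trans} for them gives
\[
2\omega^2s\tilde s=1-\cos2\omega x+\int_0^xV(x,t)\cos2\omega t\,dt,
\]
with $V$ real and bounded in terms of $\|q\|$ and $\|\tilde q\|$. Hence for $v\in L_2(0,b)$,
\begin{equation}\label{prod}
\begin{split}
2\omega^2\int_0^bvs\tilde s\,dx&=\int_0^bv\,dx-\int_0^bg(t)\cos2\omega t\,dt,\\
g(t)&=v(t)-\int_t^bV(x,t)v(x)\,dx .
\end{split}
\end{equation}
By Gronwall's inequality, $\|v\|_{L_2(t,b)}\le C\|g\|_{L_2(t,b)}$ for $0\le t<b$.

\begin{definition}
The letter $X$ denotes one of the following Banach algebras of complex valued functions.
\begin{itemize}
\item $C^p[0,1]$, $p\in\mathbb N$, with the norm $\sum_{j\le p}\|f^{(j)}\|_\infty/j!$. In this case put $E=[0,1]$.
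\item $A(E)$, the functions continuous on $E$ and holomorphic inside, with the maximum norm. Here $E\subset\mathbb C$ is compact and convex, contains $[0,1]$ in its interior, and is symmetric about the real axis and about the point $1/2$.
\end{itemize}
The class $Q(X,M)$ consists of all $q\in X$ that are real on $[0,1]$ and satisfy $\|q\|_X\le M$. It is relatively compact in $L_2$.
\end{definition}

The main example is the Bernstein ellipse $E_\rho$, $\rho>1$, with foci $0,1$ and sum of semiaxes $\rho/2$.

\begin{lemma}\label{LemK}
The values of $K$, $K_x$ and $K_t$ at $(1,2u-1)$, as functions of $u$, belong to $X$ whenever $q\in X$. They depend holomorphically on $q\in X$ and are bounded on bounded sets.
\end{lemma}

\begin{proof}
Iteration of \eqref{Goursat} gives $H=\sum_{k\ge0}H_k$. Here $H_k$ is the integral of $\frac12\prod_{j=1}^{k+1}q(\alpha_j+\beta_j)$ over
\[
u\ge\alpha_1\ge\dots\ge\alpha_{k+1}\ge0,\qquad v\ge\beta_1\ge\dots\ge\beta_k\ge\beta_{k+1}=0 .
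\]
Differentiation in $u$ or $v$ sets $\alpha_1=u$ or $\beta_1=v$. Rescale $\alpha_j$ by $u$ and $\beta_j$ by $v$. Each of $H_k$, $\partial_uH_k$, $\partial_vH_k$ becomes a monomial in $u,v$ of degree at most $2k+1$ times an integral over a set of volume at most $1/k!$. The integrand is a product of $k+1$ factors $q(au+bv)$ with $a,b\in[0,1]$.

Put $v=1-u$. The point $au+b(1-u)$ lies in the convex hull of $0,u,1-u,1$. So the map $u\mapsto au+b(1-u)$ takes $E$ into $E$, and its slope has modulus at most $1$. Composition with it does not increase the norm of $X$. The $k$th terms are therefore homogeneous polynomials in $q$ with values in $X$ and norm at most $(C\|q\|_X)^{k+1}/k!$.
\end{proof}

The same proof works on an interval $[0,a]$, $0<a\le1$, with $E$ a closed neighbourhood of $[0,a]$ of fixed radius. The bounds are then uniform in $a$.

Define two elements of $X$ by
\begin{align*}
k_+(u)&=K_t(1,2u-1)+K_t(1,1-2u),\\
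k_-(u)&=K_x(1,2u-1)-K_x(1,1-2u).
\end{align*}
Integrating \eqref{trans} by parts in $t$, and differentiating it in $x$, we get
\begin{equation}\label{char}
\begin{split}
\omega^2s(\omega,1)&=\omega\sin\omega-\frac{\bar q}2\cos\omega+\int_0^1k_+(u)e^{i\omega(2u-1)}du,\\
\omega s'(\omega,1)&=\omega\cos\omega+\frac{\bar q}2\sin\omega-i\int_0^1k_-(u)e^{i\omega(2u-1)}du .
\end{split}
\end{equation}

\section{Representation for the eigenvalues}\label{SecRep}

The first statement is a form of Borg's theorem, compare \cite{Borg,SS10}. We derive the version that we need.

\begin{proposition}\label{PropL2}
For every real $q\in L_2$ there is a unique real $\sigma=\sigma[q]\in L_2$ with
\begin{equation}\label{sigma}
\lambda_n(q)=(\pi n/2)^2+\ell_n(\sigma),\qquad n\ge1 .
\end{equation}
The map $q\mapsto\sigma[q]$ is Lipschitz on bounded sets. It is a $C^1$ diffeomorphism of real $L_2$ onto an open subset, with $\sigma[0]=0$ and $\sigma'[0]=I$.
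\end{proposition}

\begin{proof}
Uniqueness holds because $\ell_n(\sigma)\to a_0(\sigma)$. We use the following standard facts, proved in \cite[Ch.~2]{PT} for the Dirichlet problem and in the same way for the mixed one. The eigenvalue $\lambda_n$ is a real analytic function of $q$, and its gradient is the square $y_n^2$ of the normalized eigenfunction. Moreover, $y_n^2=1-\cos\pi nx+O(1/n)$, uniformly in $x$ and on bounded sets of $L_2$.

Define $\sigma-q$ as the function with mean zero and cosine coefficients $\ell_n(q)-\lambda_n(q)+(\pi n/2)^2$. These coefficients vanish at $q=0$ together with their gradients, and the gradients are $O(1/n)$. Thus \eqref{sigma} holds and the map is $C^1$. Its derivative is the identity plus a Hilbert--Schmidt operator, and is bounded on bounded sets.

If $\sigma'[q]v=0$, then $\int_0^1vs^2dx$ vanishes at every $\lambda_n$. Its quotient by $s(\omega,1)s'(\omega,1)$ is entire in $\lambda$. This quotient is $O(1/|\omega|)$ on the circles $|\omega|=\pi(2j+1)/4$, so it is zero. By \eqref{prod} and the Riemann--Lebesgue lemma, $g=0$ and then $v=0$. Hence $\sigma'[q]$ is invertible. The map is injective by Borg's uniqueness theorem.
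\end{proof}

By compactness there are $\eta,C>0$, depending on $X$ and $M$, with the following property. If $q\in Q(X,M)$, $f$ is real and $\|f-\sigma[q]\|\le\eta$, then
\begin{equation}\label{local}
f=\sigma[\hat q]\quad\text{for some real }\hat q\text{ with}\quad\|\hat q-q\|\le C\|f-\sigma[q]\| .
\end{equation}
Since the class is bounded, it follows that
\begin{equation}\label{bilip}
C^{-1}\|q-\tilde q\|\le\|\sigma[q]-\sigma[\tilde q]\|\le C\|q-\tilde q\|,\qquad q,\tilde q\in Q(X,M).
\end{equation}

\begin{theorem}\label{ThSigma}
Let $M>0$. There are $C,c>0$, depending only on $X$ and $M$, such that:

{\rm(a)} $\sigma[q]\in X$ and $\|\sigma[q]-\sigma[\tilde q]\|_X\le C\|q-\tilde q\|_X$ for all $q,\tilde q\in Q(X,M)$;

{\rm(b)} every $f\in Q(X,c)$ equals $\sigma[q]$ for some $q\in Q(X,M)$.
\end{theorem}

\begin{proof}
\emph{Step 1: an algebra of sequences.} Consider measures $\nu$ on $\mathbb R/2\mathbb Z$ that consist of atoms at $0$ and $1$ and a density $f$, where $f(x)$ and $f(1+x)$, $0\le x\le1$, belong to $X$. Let $\fB$ be the space of their Fourier coefficients $(\int e^{i\pi nx}d\nu)_{n\in\mathbb Z}$. Its norm is the sum of the moduli of the atoms and the two $X$-norms.

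For $f,g\in X$ supported on $[0,1]$, the convolution at $x$ and at $1+x$ equals, respectively,
\[
x\int_0^1f(\tau x)g(x-\tau x)\,d\tau,\qquad
(1-x)\int_0^1f\bigl(x+\tau(1-x)\bigr)g\bigl(1-\tau(1-x)\bigr)d\tau .
\]
By convexity of $E$, both are bounded bilinear maps into $X$. So after an equivalent renorming, $\fB$ is a unital commutative Banach algebra under termwise multiplication. It contains $((-1)^n)$. Each coordinate is a character, so it is bounded by the norm. The elements without atoms form a closed ideal $\fB_0$.

For $w\notin\pi\mathbb Z$ this ideal contains the sequence
\[
r_w(n)=\frac1{\pi n-w}=\frac{i}{e^{-2iw}-1}\int_0^2e^{-iwx}e^{i\pi nx}dx,
\]
which depends continuously on $w$. It also contains
\[
\kappa_j(n)=\int_0^1k_\pm(u)(2u-1)^je^{i\pi nu}du,\qquad \pm=(-1)^n,\quad j\ge0,
\]
and $\|\kappa_j\|_{\fB}\le C^{j+1}(\|k_+\|_X+\|k_-\|_X)$.

\emph{Step 2: the characteristic equation.} Put $\omega=\pi n/2+\varepsilon$ with $n\ne0$. Use the first line of \eqref{char} for even $n$ and the second for odd $n$. In both cases the vanishing of the right side means
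\[
2\omega\sin\varepsilon=\bar q\cos\varepsilon-2\sum_{j\ge0}\frac{(i\varepsilon)^j}{j!}\kappa_j(n).
\]
With $w=\pi n$ and $\varepsilon=\mu/w$ this reads
\begin{equation}\label{fix}
\mu=\bar q-2\kappa_0+R(\mu,w),
\end{equation}
where
\[
R=\bar q(\cos\varepsilon-1)+w(\varepsilon-\sin\varepsilon)-2\varepsilon\sin\varepsilon-2\sum_{j\ge1}\frac{(i\varepsilon)^j}{j!}\kappa_j .
\]

\emph{Step 3: solution in the algebra.} Now regard $w$ as a complex number independent of $n$, and \eqref{fix} as an equation for $\mu\in\fB$. Let $q$ range over the complex ball $\|q\|_X<2M$, and $\mu$ over the ball of radius $1+\sup_q\|\bar q-2\kappa_0\|_{\fB}$. There $R$ and $\partial_\mu R$ are $O(1/|w|)$.

Choose $w_0=\pi(n_0-\frac12)$ with a large integer $n_0$. For $|w|\ge w_0$ the contraction principle gives a bounded solution $\mu(w)$, holomorphic in $1/w$ and in $q$. Put
\[
\Lambda(w)=\mu(w)+\mu(w)^2/w^2,\qquad\text{so that}\qquad \Lambda(\infty)=\bar q-2\kappa_0 .
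\]

Let $q\in Q(X,M)$ and $|n|\ge n_0$. Take the $n$th coordinate of \eqref{fix} at $w=\pi n$. By Step 2, the number $(\pi n/2)^2+\Lambda(\pi n)_n$ is an eigenvalue. As $\Lambda$ is bounded, \eqref{minimax} shows that it is $\lambda_{|n|}$, provided $n_0$ is large enough.

\emph{Step 4: return to $w=\pi n$.} The element
\[
z=\Lambda(\infty)+\frac1{2\pi i}\oint_{|w|=w_0}\Lambda(w)\,r_w\,dw
\]
lies in $\bar q+\fB_0$. Cauchy's formula for the exterior of the circle gives $z_n=\Lambda(\pi n)_n$ for $|n|\ge n_0$. Write $z_n=\bar q-\hat f_n$ with $\hat f_n=\int_0^2fe^{i\pi nx}dx$. Then $\hat f_n=a_{|n|}(\sigma)$ for $|n|\ge n_0$. Comparing $2f$ with the even $2$-periodic extension of $\sigma$, we find
\begin{equation}\label{sigmaf}
\sigma(x)=2f(x)+\sum_{|n|<n_0}\bigl(a_{|n|}(\sigma)-\hat f_n\bigr)e^{-i\pi nx},\qquad 0<x<1 .
\end{equation}
The function $f|_{[0,1]}\in X$ is bounded and holomorphic in $q$ on the ball of radius $2M$. Hence it is Lipschitz on the ball of radius $M$. The finitely many numbers $a_{|n|}(\sigma)$ are Lipschitz in $q$ by \eqref{minimax}. This proves (a).

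For (b), let $\|q\|_X\le\epsilon$ and $\|\mu\|_{\fB}\le C\epsilon$ with $\epsilon$ small. For $|w|\ge\pi/2$ we then have $R=O(\epsilon^2)$ and $\partial_\mu R=O(\epsilon)$. So the construction works with $n_0=1$. In \eqref{sigmaf} only the term with $a_0(\sigma)=\bar q$ remains. Thus $\sigma[q]\in X$ is analytic in $q$ near $0$, and its derivative at $0$ is the identity by Proposition \ref{PropL2}. The inverse function theorem in the real part of $X$ gives (b).
\end{proof}

\begin{corollary}\label{CorSeries}
Let $\sigma=\sum_kb_kP_k(2x-1)$ be the Legendre expansion of $\sigma[q]$. Then \eqref{main} holds. If $q\in Q(A(E_\rho),M)$ and the series is truncated at $k=m$, the vector of the errors in all the eigenvalues has Euclidean norm at most $C\rho^{-m}$.
\end{corollary}

\begin{proof}
As in \cite{KNT}, we use $\int_0^1P_k(2x-1)e^{i\pi nx}dx=i^{n+k}j_k(\pi n/2)$. Let $\sigma_m$ be the partial sum. It has the same mean as $\sigma$, so $|\ell(\sigma-\sigma_m)|_{\mathbb N}\le\|\sigma-\sigma_m\|$. By Bernstein's theorem on polynomial approximation, $\|\sigma-\sigma_m\|\le C\rho^{-m}\|\sigma\|_X$.
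\end{proof}

\section{Reduction of the inverse problem to a linear one}\label{SecRed}

For $S\subset\mathbb N$ and $\delta\ge0$ define
\begin{align*}
\cE(S,\delta)&=\sup\{\|q-\tilde q\|:\ q,\tilde q\in Q(X,M),\ |\lambda(q)-\lambda(\tilde q)|_S\le\delta\},\\
\cE_0(S,\delta)&=\sup\{\|f\|:\ f\in Q(X,1),\ |\ell f|_S\le\delta\}.
\end{align*}
Suppose that the eigenvalues with indices in $S$ are known with error $\delta/2$. No method can guarantee an error in $q$ below $\cE(S,\delta)/2$. On the other hand, any potential of the class that fits the data is within $\cE(S,\delta)$ of the true one. We therefore call $\cE$ the optimal error.

\begin{theorem}\label{ThEquiv}
There are $c,C>0$, depending only on $X$ and $M$, such that for all $S$ and $\delta$,
\[
c\,\cE_0(S,\delta)\le\cE(S,\delta)\le C\,\cE_0(S,\delta).
\]
\end{theorem}

\begin{proof}
Let $q,\tilde q$ be admissible in the definition of $\cE$. By Theorem \ref{ThSigma}(a) there is $C_1\ge1$ such that $f=(\sigma[q]-\sigma[\tilde q])/C_1$ lies in $Q(X,1)$. By \eqref{sigma}, $|\ell f|_S\le\delta$. Now \eqref{bilip} gives the upper bound.

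Conversely, let $f$ be admissible in the definition of $\cE_0$. Theorem \ref{ThSigma}(b) gives $q\in Q(X,M)$ with $\sigma[q]=cf$, where we may take $c\le1$. Then $|\lambda(q)-\lambda(0)|_S\le\delta$, and $\|q\|\ge c\|f\|/C$ by \eqref{bilip}.
\end{proof}

\section{Estimates for the linear problem}\label{SecLin}

In this section all functions are real and all constants are absolute.

\begin{lemma}\label{LemH1}
If $f'\in L_2$ and $N\ge2$, then $\|f\|\le C(|\ell f|_N+\|f'\|/N)$.
\end{lemma}

\begin{proof}
Since $\|f'\|^2=2\sum(\pi na_n)^2$, we have $\sum_{n>N/2}a_n^2\le\|f'\|^2/N^2$. Using $a_0=\ell_n+a_n$ for $N/2<n\le N$, we get
\[
\sqrt{N/2}\,|a_0|\le|\ell f|_N+\|f'\|/N .
\]
It remains to insert $a_n=a_0-\ell_n$, $n\le N$, into Parseval's identity.
\end{proof}

\begin{lemma}\label{LemPoly}
{\rm(a)} If $f$ is a polynomial of degree at most $m$ and $1\le m\le cN$, then
\[
\|f\|\le Ce^{Cm^2/N}|\ell f|_N .
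\]
{\rm(b)} If $d$ is an integer with $\sqrt N\le d<N$, there is a polynomial $f\ne0$ of degree at most $4d$ with $\|f\|\ge\frac13e^{2d^2/N}|\ell f|_N$.
\end{lemma}

\begin{proof}
Integration by parts gives $\ell_n(f)=B_\pm(1/n)$ with $\pm=(-1)^n$, where
\[
B_\pm(y)=a_0-\sum_{j\text{ odd}}(-1)^{(j-1)/2}\bigl(\pm f^{(j)}(1)-f^{(j)}(0)\bigr)\Bigl(\frac y\pi\Bigr)^{j+1}.
\]

(a) At the endpoints the $j$th derivative of $P_k(2x-1)$ has modulus
\[
\frac{(k+j)!}{j!\,(k-j)!}\le\frac{(k(k+1))^j}{j!},\qquad j\le k .
\]
Expanding $f$ in Legendre polynomials, we bound $|f^{(j)}(0)|$ and $|f^{(j)}(1)|$ by $2m(2m^2)^j\|f\|/j!$. Put $\kappa=m^2/N$ and $G(z)=B_\pm(z/N)$, for either sign. Then
\begin{equation}\label{type}
|G(z)-a_0|\le2\sqrt{\kappa/N}\,|z|\,e^{\kappa|z|}\|f\|,\qquad z\in\mathbb C .
\end{equation}

Let $k=\lceil C_1(\kappa+1)\rceil$, with $C_1$ to be chosen. If $c$ is small, then $k\le N/20$. Divide $(N/2,N]$ into $2k$ equal intervals. Each contains at least $N/(16k)$ integers of the required parity. In the interval with number $2i$ choose such an integer $n_i$ with
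\[
|\ell_{n_i}(f)|\le4\sqrt{k/N}\,|\ell f|_N .
\]
The nodes $z_i=N/n_i$ lie in $[1,2]$ and satisfy $|z_i-z_j|\ge|i-j|/(4k)$. So on $|z|\le2$ the moduli of their Lagrange basis polynomials have sum at most
\[
\sum_{i=1}^k\frac{(16k)^{k-1}}{(i-1)!\,(k-i)!}\le(32e)^k .
\]

Interpolation reproduces constants. Apply Hermite's remainder formula to $G-a_0$ on the circle of radius $42$, and use \eqref{type}. The interpolation error on $|z|\le2$ is at most $C10^{-k}e^{43\kappa}\|f\|/\sqrt N$. Choose $C_1$ so that this is at most $\|f\|/(6\sqrt N)$. Then
\[
\max_{|z|\le2}|G(z)|\le\frac\Gamma{\sqrt N},\qquad\text{where}\quad\Gamma=C^k|\ell f|_N+\frac{\|f\|}6 .
\]
In particular $|a_0|\le\Gamma/\sqrt N$. For $n>N$, Schwarz's lemma gives
\[
|a_n|=|G(N/n)-G(0)|\le\Gamma\sqrt N/n .
\]
For $n\le N$ use $a_n=a_0-\ell_n$. Parseval's identity yields $\|f\|\le3\Gamma+2|\ell f|_N$, and (a) follows.

(b) The map $f\mapsto(B_+,B_-)$ is injective. It takes polynomials of degree at most $4d$ to pairs of even polynomials of degree at most $4d$ with equal constant terms. Both spaces have dimension $4d+1$, so the map is onto. Choose $f$ with
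\[
B_+(y)=B_-(y)=\frac{T_d(\tau(y^2))}{T_d(\tau(0))}\prod_{j=1}^d(1-j^2y^2).
\]
Here $T_d$ is the Chebyshev polynomial, and $\tau$ maps $[N^{-2},d^{-2}]$ affinely onto $[-1,1]$. We have
\[
|T_d(\tau(0))|\ge\frac12\Bigl(\frac{N+d}{N-d}\Bigr)^d\ge\frac12e^{2d^2/N}.
\]
Thus $a_0=1$ and $|\ell_n|\le2e^{-2d^2/N}<\frac12$ for all $n\le N$. Consequently $\|f\|^2\ge N/2$, while $|\ell f|_N\le2\sqrt Ne^{-2d^2/N}$.
\end{proof}

\section{Optimal accuracy of the recovery}\label{SecOpt}

Write $\cE(N,\delta)$ for the optimal error when $S=\{1,\dots,N\}$. Constants now depend on $X$ and $M$. For $X=A(E_\rho)$ and polynomials $f$ of degree at most $m$ we shall use Bernstein's inequality in the form
\begin{equation}\label{Bern}
\|f\|_X\le\rho^m\|f\|_{\infty}\le(m+1)\rho^m\|f\| .
\end{equation}

\begin{theorem}\label{ThFirst}
{\rm(a)} Let $X=A(E_\rho)$ and $L=\log(1/\delta)$. There are $\gamma,c,C>0$ such that
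\begin{align*}
c\,\delta\,e^{cL^2/N}&\le\cE(N,\delta)\le C\,\delta\,e^{CL^2/N}&&\text{if }\ 1\le L\le\gamma N,\\
c\,e^{-CN}&\le\cE(N,\delta)\le C\,e^{-cN}&&\text{if }\ 0\le\delta\le e^{-\gamma N}.
\end{align*}
{\rm(b)} Let $X=C^p[0,1]$ and $0\le\delta\le1$. Then
\[
c(N^{-p}+\delta)\le\cE(N,\delta)\le C(N^{-p}+\delta).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{ThEquiv} it suffices to estimate $\cE_0$. For bounded $N$ the upper bounds that contain no factor $\delta$ are trivial. The function $\cos\pi(N+1)x$ is annihilated by $\ell_1,\dots,\ell_N$. This gives the lower bounds $ce^{-CN}$ and $cN^{-p}$. The function $c\delta\cos\pi x$ gives the lower bound $c\delta$ in both cases.

(a) Let $f\in Q(X,1)$ and $|\ell f|_N\le\delta$. Apply Lemma \ref{LemPoly}(a) to the Legendre partial sum of $f$ of degree $m\le cN$. As in Corollary \ref{CorSeries},
\[
\|f\|\le Ce^{Cm^2/N}(\delta+\rho^{-m}).
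\]
The choice $m=\lceil L/\log\rho\rceil$ is allowed if $\gamma$ is small, and gives the first upper bound. Decrease $\gamma$ so that $C\gamma\le\frac12$ in that bound. Then the second upper bound follows by monotonicity in $\delta$.

For the remaining lower bound, choose $C_2$ with $(4d+1)\rho^{4d}\le e^{C_2d}$ for all $d\ge1$, and put $d=\lfloor L/(C_2+2)\rfloor$. We may assume $\gamma<1$, so $d<N$. If $d^2<N$, then $L^2/N$ is bounded and the estimate $c\delta$ suffices. Otherwise take $f$ from Lemma \ref{LemPoly}(b), normalized by $\|f\|=\frac13\delta e^{2d^2/N}$. Then $|\ell f|_N\le\delta$, and \eqref{Bern} gives $\|f\|_X\le\delta e^{(C_2+2)d}\le1$.

(b) Combine Lemma \ref{LemH1} with the interpolation inequality
\[
\|f'\|\le C(t^{-1}\|f\|+t^{p-1}\|f^{(p)}\|),\qquad 0<t\le1 .
\]
Take $t=C'/N$ with $C'$ so large that the term with $\|f\|$ is absorbed.
\end{proof}

Thus for analytic potentials the error is proportional to the noise down to the level $\delta=e^{-\sqrt N}$. Below this level the noise is necessarily amplified. A different choice of eigenvalues reduces the amplification to a power of $N$ and gives the exact exponent.

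\begin{theorem}\label{ThBest}
For every $N\ge2$ there is a set $S_N\subset\{1,\dots,\lceil C_0N^2\rceil\}$ of $N$ indices, with $C_0$ absolute, such that for every $\rho>1$, $M>0$ and $X=A(E_\rho)$,
\begin{equation}\label{best}
\cE(S_N,\delta)\le CN^{3/2}(\rho^{-N}+\delta).
\end{equation}
Conversely, for every continuous map $F:Q(X,M)\to\mathbb R^N$ there are $q,\tilde q$ with $F(q)=F(\tilde q)$ and $\|q-\tilde q\|\ge2M\rho^{-N}/(N+1)$.
\end{theorem}

\begin{proof}
Let $N_1=\lceil C_0N^2\rceil$. If $C_0$ is large, Lemma \ref{LemPoly}(a) gives $\|f\|\le C|\ell f|_{N_1}$ on the $N$-dimensional space of polynomials of degree less than $N$. Choose $S_N\subset\{1,\dots,N_1\}$ to maximize the modulus of the determinant of the functionals $\ell_n$, $n\in S_N$, on this space. By Cramer's rule, each $\ell_n$ with $n\le N_1$ is a combination of the chosen ones with coefficients of modulus at most $1$. Hence
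\begin{equation}\label{Fekete}
\|f\|\le C\sqrt{NN_1}\,|\ell f|_{S_N}\le CN^{3/2}|\ell f|_{S_N}
\end{equation}
for these polynomials. Applying this to Legendre partial sums, we get for all real $f\in X$
\begin{equation}\label{Fekete2}
\|f\|\le CN^{3/2}\bigl(|\ell f|_{S_N}+\rho^{-N}\|f\|_X\bigr).
\end{equation}
Theorem \ref{ThEquiv} now gives \eqref{best}.

The converse is the usual Borsuk--Ulam argument \cite{DHM}. The real polynomials of degree at most $N$ with $\|q\|_X=M$ form an $N$-dimensional sphere. So $F(q)=F(-q)$ for one of them, and \eqref{Bern} completes the proof.
\end{proof}

The next statement shows that polynomial potentials are determined exactly and globally by little more than the necessary number $m+1$ of eigenvalues.

\begin{corollary}
Let $q,\tilde q\in Q(A(E_\rho),M)$ differ by a polynomial of degree at most $m$, and let $N\ge m+C\log(m+2)$. If their eigenvalues with indices in $S_N$ coincide, then $q=\tilde q$.
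\end{corollary}

\begin{proof}
Apply \eqref{Fekete2} to $\sigma[q]-\sigma[\tilde q]$. By \eqref{bilip}, Theorem \ref{ThSigma}(a) and \eqref{Bern},
\[
\|q-\tilde q\|\le C'N^{3/2}(m+1)\rho^{m-N}\|q-\tilde q\| .
\]
The factor on the right is less than $1$ if $C$ is large.
\end{proof}

\section{Piecewise analytic potentials}\label{SecLay}

Let $0<r\le1$. Denote by $\mathcal L(r,M)$ the class of real $q$ with the following property. The segment $[0,1]$ can be divided into intervals of length at least $r$, on each of which $q$ extends holomorphically to the complex $r$-neighbourhood of the interval, with modulus at most $M$. The division points depend on $q$ and are not given. The proof of Theorem \ref{ThSigma} does not apply to this class, because convolutions create new singular points. We remove the layers one at a time instead.

\begin{theorem}\label{ThLayers}
There are $C,\theta>0$, depending only on $r$ and $M$, such that for $q,\tilde q\in\mathcal L(r,M)$ with $|\lambda(q)-\lambda(\tilde q)|_N\le\delta$,
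\[
\|q-\tilde q\|\le C\,(e^{-N}+\delta)^\theta .
\]
\end{theorem}

The class contains $Q(A(E_\rho),M)$ for large $\rho$. So by Theorem \ref{ThFirst} no rate faster than exponential is possible.

Decreasing $N$ if necessary, we may assume $\delta\le e^{-N}$. We may also assume that $N$ is large. In this section \emph{bounded} and \emph{fixed} refer to constants depending only on $r$ and $M$. A quantity is \emph{small} if it is at most $Ce^{-cN}$ with such constants. We must show that $v=q-\tilde q$ is small in $L_2$. We put $\omega=iy$.

We shall use the following consequence of the two constants theorem. Let a function be holomorphic and bounded in a fixed neighbourhood of an interval, and small in $L_2$ on a subinterval of fixed length. Then it is small on the whole interval. We refer to this as \emph{continuation}.

\begin{lemma}\label{LemPiece}
Let $d_j$ be the lengths of the pieces of $q$ inside $[0,b]$, and let $\Sigma$ be the set of all sums $\sum\pm d_j$. Then $s(iy,b)$ and $s'(iy,b)$ are transforms $\int e^{yt}d\nu(t)$ of compactly supported distributions $\nu$ of the following form. Between consecutive points of $\Sigma$, $\nu$ is a function that extends boundedly and holomorphically to a fixed neighbourhood of that interval. The same holds for the product of two such functions, corresponding to $q$ and $\tilde q$, if both families of lengths are used in $\Sigma$.
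\end{lemma}

\begin{proof}
Consider sums of boundedly many terms of two kinds. The first are derivatives of bounded order of point masses on $\Sigma$, with bounded coefficients. The second are functions $h\mathbf 1_I$, where $I$ has endpoints in $\Sigma$ and $h$ is bounded and holomorphic in a fixed neighbourhood of $I$.

Use \eqref{trans}, the remark after Lemma \ref{LemK}, and the identity $y^{-1}\sinh yt=\frac12\int_{-t}^te^{y\tau}d\tau$. They show that the entries $c,s,c',s'$ of the transfer matrix of one piece of length $d$ are transforms of such sums, with $\Sigma=\{-d,d\}$.

Such sums are preserved by differentiation, after shrinking the neighbourhoods. They are also preserved by convolution, which adds the sets $\Sigma$. Indeed, consider the convolution of $h_1\mathbf 1_{[\alpha_1,\beta_1]}$ and $h_2\mathbf 1_{[\alpha_2,\beta_2]}$. On each of at most three intervals it equals $\int h_1(\tau)h_2(t-\tau)\,d\tau$, taken from $\alpha_1$ or $t-\beta_2$ to $\beta_1$ or $t-\alpha_2$. Integration along a straight segment extends this to complex $t$, because the neighbourhoods are convex. It remains to multiply the transfer matrices.
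\end{proof}

\begin{lemma}\label{LemChar}
Let $\Delta(y)$ be $s(iy,1)$ or $s'(iy,1)$, and let $\tilde\Delta$ correspond to $\tilde q$. Then $\Delta-\tilde\Delta$ is small in a disc $|y|\le cN$ with fixed $c>0$.
\end{lemma}

\begin{proof}
Put $A=2ye^{-y}\Delta$ in the first case and $A=2e^{-y}\Delta$ in the second. By \eqref{trans},
\[
A(y)=1\mp e^{-2y}+\int_0^2k(t)e^{-yt}dt
\]
with bounded $k$. All pieces have length at least $r$. So by Lemma \ref{LemPiece}, $k$ extends from the right of $0$ to a bounded holomorphic function in a fixed disc $|t|\le r_0$. Let $m=\lfloor r_0N/16\rfloor$ and
\[
G(y)=1+\sum_{j<m}k^{(j)}(0)y^{-j-1}.
\]
Cauchy's estimates give $G=1+O(1/N)$ for $|y|\ge N/4$. Extend $k$ by zero to $t>2$. It differs from its Taylor polynomial of degree $m-1$ by at most $C(2t/r_0)^m$, for all $t>0$. Hence $A-G=O(2^{-m}+e^{-2y})$ is small on the real segment $[N/4,N]$. Define $\tilde G$ in the same way.

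By Hadamard's factorization, and since $\tilde\Delta/\Delta\to1$ as $y\to+\infty$,
\[
\frac{\tilde\Delta}{\Delta}=\prod_n\frac{\tilde\lambda_n+y^2}{\lambda_n+y^2}=F_1F .
\]
Here $n$ runs over one parity, $F_1$ contains the factors with $n\le N$, and $F$ contains the others. By \eqref{minimax}, $F$ is holomorphic and bounded for $|y|\le N$. Also $F_1=1+O(N\delta)$ on $[N/4,N]$ and on the circles $|y|=\pi(2j+1)/4$ with $j$ large.

Therefore $F-\tilde G/G$ is bounded and holomorphic in the annulus $N/4\le|y|\le N$, and small on the segment $[N/4,N]$. By the two constants theorem it is small on $|y|=N/2$. The harmonic measure involved is independent of $N$, by scaling. Since $\tilde G/G$ is holomorphic outside this circle and equals $1$ at infinity,
\[
F(y)-1=\frac1{2\pi i}\oint_{|z|=N/2}\frac{F(z)-\tilde G(z)/G(z)}{z-y}\,dz
\]
is small for $|y|\le N/4$. Finally, $|\Delta|\le Ce^{|y|}$. So $\tilde\Delta-\Delta=\Delta(F_1F-1)$ is small on one of the above circles, of radius about $cN$, if $c$ is small enough. The maximum principle completes the proof.
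\end{proof}

\begin{lemma}\label{LemMom}
Let $\nu$ be a real measure on $[-1,1]$ of bounded variation whose moments of orders up to $cN$ are small. Let $t_0\in[-1,1]$, and let $d>0$ be fixed. Suppose that on $(t_0-d,t_0+d)$ the measure $\nu$ differs from $h\mathbf 1_I\,dt$ by a measure of small variation. Here $I\subset[-1,1]$ is any interval, and $h$ is real on the real axis, holomorphic and bounded for $|t-t_0|<2d$. Then $h$ is small in $L_2(I\cap(t_0-d',t_0+d'))$ for some fixed $d'\in(0,d)$.
\end{lemma}

\begin{proof}
Let $T$ be the Taylor polynomial of $h$ at $t_0$ of degree $m$. Then $|T-h|\le C2^{-m}$ for $|t-t_0|\le d$, and $|T|\le C^{m+1}$ on $[-1,1]$. Put $w=(1-(t-t_0)^2/4)^{Dm}$. Fix an integer $D$ so large that $|T|w\le C2^{-m}$ on the part of $[-1,1]$ where $|t-t_0|\ge d$.

The polynomial $Tw$ has degree at most $(2D+1)m$ and is bounded on $[-1,1]$. So the sum of the moduli of its coefficients is at most $C^{m+1}$. If $m=\lfloor\epsilon N\rfloor$ with a small fixed $\epsilon$, then $\int Tw\,d\nu$ is small. It follows that $\int h^2w\,dt$, taken over $I\cap(t_0-d,t_0+d)$, is small. For $|t-t_0|\le d'\le1$ we have $w\ge e^{-Dmd'^2}$. A small fixed $d'$ gives the claim.
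\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLayers}]
The Wronskian satisfies
\[
W(b,y):=(s'\tilde s-s\tilde s')(iy,b)=\int_0^bvs\tilde s\,dx .
\]
By Lemma \ref{LemChar}, $W(1,\cdot)$ is small in a disc $|y|\le cN$. Let $b>0$ be $1$ or a division point of $q$ or $\tilde q$. Let $b'<b$ be the preceding division point of either potential, or $0$. Assume that $W(b,\cdot)$ is small in such a disc. We show that $v$ is small in $L_2(b',b)$.

By \eqref{prod},
\[
2y^2W(b,y)=\int e^{2yt}d\nu(t),
\]
where $\nu$ consists of an atom at $0$ and the density $\frac12g(|t|)$ on $[-b,b]$. By Cauchy's estimates, the moments of $\nu$ of orders up to $cN$ are small.

By symmetry, let $b$ be the end of a piece of $q$. Then $b\ge r$. All pieces of both potentials inside $[0,b]$ have length at least $r$, except perhaps the last piece of $\tilde q$. Denote its length by $\eta$. By Lemma \ref{LemPiece}, the only possible singular point of $g$ in $(b-r,b)$ is $b-\eta$. On each side of it, $g$ extends boundedly and holomorphically to a fixed neighbourhood.

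If $\eta\le r/2$, apply Lemma \ref{LemMom} at the midpoint of $(b-r,b-\eta)$. By continuation, $g$ is small on this whole interval, with constants independent of $\eta$.

For any $\eta$ we can now apply Lemma \ref{LemMom} with $t_0=b$, a fixed $d\le r/2$ and $I=(b-\eta,b)$. It shows that $g$ is small in $L_2(b-\min(\eta,d'),b)$. By the inequality following \eqref{prod}, so is $v$. If $\eta\le d'$, this interval is $(b',b)$. If $\eta>d'$, it has fixed length, and $v$ is small on $(b',b)$ by continuation.

Since $|s\tilde s|\le Ce^{2|y|}$, the function
\[
W(b',y)=W(b,y)-\int_{b'}^bvs\tilde s\,dx
\]
is small in a disc $|y|\le c'N$ with a smaller fixed $c'$. So the argument can be repeated at $b'$. It reaches $0$ after at most $2/r$ steps, so the final constants depend only on $r$ and $M$.
\end{proof}

\section{An algorithm for the inverse problem}\label{SecAlg}

Let $q\in Q(X,M)$, and let real numbers $\lambda_n^\delta$, $n\in S$, satisfy $|\lambda^\delta-\lambda(q)|_S\le\delta$.

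\begin{enumerate}
\item Choose a finite-dimensional space $\mathcal V$ of real functions that contains the constants, and for which $\|f\|\le D|\ell f|_S$ on $\mathcal V$.
\item Find $\hat\sigma\in\mathcal V$ minimizing $\sum_{n\in S}\bigl(\lambda_n^\delta-(\pi n/2)^2-\ell_n(\hat\sigma)\bigr)^2$. If $\mathcal V$ consists of the polynomials of degree at most $m$, this is a least squares fit of $b_0,\dots,b_m$ in \eqref{main}.
\item Complete the spectra by $\hat\lambda_n=(\pi n/2)^2+\ell_n(\hat\sigma)$, $n\ge1$.
\item Recover $\hat q$ from these two complete spectra by the Gelfand--Levitan method, see \cite{Marchenko}.
\end{enumerate}

\begin{theorem}
Let $\epsilon=(D+1)\bigl(\delta+\operatorname{dist}_{L_2}(\sigma[q],\mathcal V)\bigr)$. Then $|\hat\lambda_n-\lambda_n|\le2\epsilon$ for all $n$. If $\epsilon\le\eta$, with $\eta$ from \eqref{local}, then the $\hat\lambda_n$ are the eigenvalues of a real potential $\hat q$, and $\|\hat q-q\|\le C\epsilon$.
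\end{theorem}

\begin{proof}
Let $f$ be the orthogonal projection of $\sigma=\sigma[q]$ onto $\mathcal V$. It has the same mean as $\sigma$, so $|\ell(\sigma-f)|_S\le\|\sigma-f\|$. The least squares fit is an orthogonal projection in the space of data. Hence $|\ell(\hat\sigma-f)|_S\le\delta+\|\sigma-f\|$, and so $\|\hat\sigma-\sigma\|\le\epsilon$. Now use \eqref{sigma} and \eqref{local}.
\end{proof}

Together with Theorem \ref{ThSigma}(a), this gives the upper bounds of Section \ref{SecOpt} as soon as they fall below a fixed threshold. The choices of $\mathcal V$ are the following.
\begin{itemize}
\item For Theorem \ref{ThFirst}(a), take the polynomials of degree $\lceil\min(L,\gamma N)/\log\rho\rceil$. Lemma \ref{LemPoly}(a) bounds $D$.
\item For Theorem \ref{ThFirst}(b), take the continuous piecewise polynomials of degree $p$ on $\lfloor cN\rfloor$ equal intervals, with $c$ small. Lemma \ref{LemH1} and Markov's inequality give $D\le C$.
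\item For Theorem \ref{ThBest}, take the polynomials of degree less than $N$. Then $D\le CN^{3/2}$ by \eqref{Fekete}.
\end{itemize}
In the last case the number of unknowns equals the number of eigenvalues, and the algorithm uses no knowledge of $\rho$, $M$ or $\delta$.

\section{Conclusions}

The eigenvalues of \eqref{SL} admit the representation \eqref{main} with an effective potential of the same class as $q$. Hence finitely many eigenvalues carry the same information as the corresponding Fourier data. This gives the optimal error for smooth and for analytic potentials, with noise, and an algorithm attaining it. Exponential accuracy also holds for layered potentials with unknown interfaces.

The constants are not explicit, and for the first $N$ eigenvalues the exponent is found only up to a constant factor. Theorem \ref{ThLayers} bounds the error of any potential of the class that fits the data, but gives no efficient way to find one. The algorithm has not been tested numerically here.

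\end{document}
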